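\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lm}[theo]{Lemma}
\newtheorem*{thmnonnum}{Theorem}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}
\newtheorem{rmq}[theo]{Remark}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\K{\mathbb K}
\newcommand\s{\mathbb S}
\newcommand\D{\mathbb D}
\newcommand\Mo{M^\circ}
\newcommand\Binf{B_\infty^\circ}
\newcommand\CC{\mathcal C}
\newcommand\W{\mathcal W}
\newcommand\U{\mathcal U}
\newcommand\T{\mathcal T}
\newcommand\Id{\mathrm{Id}}
\newcommand\dd{\mathrm d}
\DeclareMathOperator\Ln{Ln}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\lk{lk}

\title{A short proof of the Alexander polynomial formula for Bott-Cattaneo-Rossi invariants}
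\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leturcq showed that the generalized Bott-Cattaneo-Rossi invariants of a virtually rectifiable long $n$-knot are, up to sign, the Taylor coefficients of the logarithm of its Reidemeister torsion. We give a short proof. The propagators are pulled back from $\R^{n+2}$ by a map that sends the knot exterior into a thin tube around a circle. The integrands then vanish pointwise, except for one integral, which is a trace on the cohomology of a Seifert surface. A mirror image argument removes the rectifiability hypothesis for odd $n$, so the formula also holds for all knots with $n\equiv3\bmod4$. For even $n$ we assume, as Leturcq does, that the invariants are well defined.
\end{abstract}

\section{Introduction}

\textbf{Bott-Cattaneo-Rossi invariants}

For odd $n\geq3$, Bott \cite{Bot96} used configuration space integrals to define an invariant $Z_2$ of $n$-knots in $\R^{n+2}$. Cattaneo and Rossi \cite{CR05,Ros02} obtained a sequence $(Z_k)_{k\geq2}$ of invariants of long knots from the perturbative expansion of BF theory, and Watanabe \cite{Wat07} related it to the Alexander polynomial of ribbon knots. Leturcq \cite{Let21,Let20} extended these BCR invariants to long knots in punctured homology spheres. He showed that the Gauss forms on the edges of the diagrams may be replaced with arbitrary \emph{propagators}. In \cite{Let23}, he used this freedom to compute every $Z_k$ for the knots that he calls virtually rectifiable. We know of no other proof of his formula.

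\medskip
\textbf{Results of this article}

We prove the following statement, which contains the main theorem of \cite{Let23}. Throughout, $\K=\Q$ if $n=1$ and $\K=\Z$ if $n\geq2$.

\begin{thmnonnum}[Theorem \ref{main}]
Let $\psi$ be a null-homologous long knot in an asymptotic $\K$-homology $\R^{n+2}$, denoted by $\Mo$, and let $\Sigma$ be a Seifert surface for $\psi$. If $n$ is even, assume that $\psi$ is virtually rectifiable; this holds when $\Mo$ is parallelizable. Then, in $\Q[[h]]$,
\[
\sum_{k\geq2}Z_k(\psi)h^k=(-1)^n\Ln\T_\psi(e^h)
=\sum_{d=1}^n(-1)^{n+d+1}\left(\Ln\Delta_{d,\Sigma}(e^h)-\Delta'_{d,\Sigma}(1)h\right),
\]
where $\T_\psi$ is the Reidemeister torsion and the $\Delta_{d,\Sigma}$ are the Alexander polynomials.
\end{thmnonnum}

For odd $n$, the theorem of \cite{Let23} also requires virtual rectifiability. This is automatic when $n\equiv1\bmod4$. When $n\equiv3\bmod4$, it fails for the knots of $\R^{n+2}$ with nonzero signature, by a result of Hughes and Melvin \cite{HM85}. For such knots, the formula appears to be new.

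For even $n$, the theorem has the same status as in \cite{Let23}: it presupposes that $Z_k$ is well defined, which is announced there and which we do not prove (see Section \ref{Sdef}). Our computation for particular propagators, Proposition \ref{formula}, does not use this assumption.

\medskip
\textbf{The proof and its sources}

We keep two ideas of \cite{Let23}. The propagators are concentrated near distinct directions normal to the trivial knot, so that only the wheel diagram matters, and the wheel is evaluated on parallel Seifert surfaces. Proposition \ref{formula} is a form of the linking number formula that Leturcq derives in this way. The rest of his argument is replaced as follows.
\begin{itemize}
\item Instead of building propagating chains face by face, we pull back the Gauss forms by a degree one map to the trivial knot. It remains to extend them over the pairs of points of the knot exterior, which is a short cohomological argument.
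\item Instead of comparing intersection numbers with those of the trivial knot, we make the image of the exterior thin. The law of sines then shows that the unwanted configurations do not exist.
\item A direct expansion replaces the recursion and the differential equation for the coefficients.
\item For odd $n$, one connected sum with the mirror image replaces the case analysis of rectifiability.
\end{itemize}
Degree one maps to the trivial knot are a standard tool of surgery theory. The idea of keeping a propagator fixed outside a homology handlebody that is being replaced is due to Kuperberg and Thurston \cite{KT99} and to Lescop \cite{Les04}. The obstruction met in Section \ref{Sconstr}, a trace minus a Gauss degree, also occurs in \cite{Let23}. Lemma \ref{series} is a version of the classical generating function of the Eulerian polynomials \cite[Section 1.4]{Sta12}.

\medskip
\textbf{Structure of this article}

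Section \ref{S2} contains the definitions and the statements. In Section \ref{S3}, we compute $Z_k$ in terms of Seifert matrices, for knots with a suitable parallelization. Section \ref{S4} converts the result into the torsion, and Section \ref{S5} reduces the general case to this one. The propagators used in Section \ref{S3} are constructed in Section \ref{Sconstr}.

\section{Definition of \texorpdfstring{$(Z_k)_{k\geq2}$}{Zk} and main statements}\label{S2}

We use the normalizations of \cite{Let23}. Fix integers $n\geq1$ and $k\geq2$. Homology and cohomology have real coefficients unless otherwise stated, and boundaries are oriented with the outward normal first.

\subsection{Long knots and two-point configuration spaces}

Write $(z,y)$ for the points of $\R^{n+2}=\C\times\R^n$, set $\psi_0(y)=(0,y)$, and let $\Binf$ be the complement of the open unit ball. An \emph{asymptotic $\K$-homology $\R^{n+2}$} is a manifold $\Mo=M\setminus\{\infty\}$, where $M$ is a closed oriented smooth manifold with the $\K$-homology of $\s^{n+2}$, in which a punctured ball around $\infty$ is identified with $\Binf$. A \emph{long knot} is an embedding $\psi\colon\R^n\hookrightarrow\Mo$ that equals $\psi_0$ outside the open unit ball and sends this ball into $\Mo\setminus\Binf$. A \emph{parallelization} is a trivialization $\tau_x\colon\R^{n+2}\to T_x\Mo$ of the tangent bundle that is standard on $\Binf$.

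The compact manifold $C_2(\Mo)$ is obtained from $M^2$ by blowing up $(\infty,\infty)$, and then the closures of $\{\infty\}\times\Mo$, of $\Mo\times\{\infty\}$ and of the diagonal. Let $p_b\colon C_2(\Mo)\to M^2$ be the blow-down map. The part of $\partial C_2(\Mo)$ over the diagonal of $\Mo$ is the unit tangent bundle $U\Mo$. The Gauss map $G(x,x')=(x'-x)/\|x'-x\|$ extends smoothly to $C_2(\R^m)$ for any $m$. A parallelization defines a map $G_\tau\colon\partial C_2(\Mo)\to\s^{n+1}$. On $U\Mo$, it is the direction read in $\tau$, and on the faces at infinity it is the limit of $G$.

\subsection{BCR diagrams and propagators}

A \emph{BCR diagram} of degree $k$ is a connected oriented graph $\Gamma$ with $2k$ vertices, without loops or repeated oriented edges. Its vertices and edges are \emph{internal} or \emph{external}, and each vertex is of one of five kinds:
\begin{enumerate}
\item internal and univalent, with an outgoing external edge, called a \emph{leg};
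\item external, with three external edges: one outgoing, one incoming leg, and one incoming edge that is not a leg;
\item internal, with an incoming leg, an incoming internal edge and an outgoing internal edge;
\item internal, with an incoming internal edge and an outgoing external edge;
\item internal, with an incoming external edge and an outgoing internal edge.
\end{enumerate}
There are $2k$ edges, and those that are not legs form a cycle. A \emph{numbering} is a bijection $\sigma$ from the edges to $\{1,\dots,2k\}$. The only diagram whose vertices are all of the first two kinds is the \emph{wheel} $\Gamma_k$. It has legs $\ell_j=(v_j,w_j)$ and cycle edges $f_j=(w_j,w_{j+1})$, for $j\in\Z/k$.

A \emph{configuration} is an injection $c$ of the vertices into $\Mo$ that sends the internal ones to $\psi(\R^n)$. Configurations form a manifold $C_\Gamma(\psi)$. Recording the two ends of an edge $e$ gives a map $p_e$ to $C_2(\R^n)$ if $e$ is internal, and to $C_2(\Mo)$ if $e$ is external.

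An \emph{external propagator} of $(\Mo,\tau)$ is a closed $(n+1)$-form on $C_2(\Mo)$ that restricts to $G_\tau^*\omega$ on the boundary. Here $\omega$ is a top degree form on $\s^{n+1}$, with integral $1$, that the antipodal map multiplies by $(-1)^n$.\footnote{We allow $\omega$ to vanish. This changes nothing, since \eqref{defZ} is affine in each propagator, and any propagator is an affine combination of two with positive $\omega$.} \emph{Internal propagators} are the $(n-1)$-forms on $C_2(\R^n)$ defined in the same way from $G$. Given a family $F=(\alpha_i,\beta_i)_{1\leq i\leq2k}$ of internal and external propagators, let $\omega_{e,\sigma}$ be $p_e^*\alpha_{\sigma(e)}$ or $p_e^*\beta_{\sigma(e)}$, according to the type of $e$. Set
\begin{equation}\label{defZ}
Z_k^F(\psi)=\frac1{(2k)!}\sum_{(\Gamma,\sigma)}\int_{C_\Gamma(\psi)}\bigwedge_e\omega_{e,\sigma},
\end{equation}
where the sum is over the isomorphism classes of numbered diagrams of degree $k$. The integrands extend smoothly to a compactification \cite{Ros02}, so the integrals converge.

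The signs are fixed as follows. Let $\dd y_v$ be the volume form of $\R^n$ at an internal vertex $v$, and let $\dd x_w=\dd x_w^1\wedge\dots\wedge\dd x_w^{n+2}$ be that of an oriented chart at an external vertex $w$. Let $\epsilon(\Gamma)=(-1)^m$, where $m$ counts the trivalent vertices and the external edges.
\begin{itemize}
\item For odd $n$, the orientation is $\epsilon(\Gamma)$ times the product, over the external edges, of the form of the tail followed by the form of the head. An end at an internal vertex $v$ carries $\dd y_v$. At an external vertex $w$, the incoming cycle edge carries $\dd x_w^1$, the leg carries $\dd x_w^2$, and the outgoing edge carries $\dd x_w^3\wedge\dots\wedge\dd x_w^{n+2}$.
\item For even $n$, the orientation is $\epsilon(\Gamma)$ times the product orientation, and the forms $\omega_{e,\sigma}$, which have odd degree, are multiplied in pairs. An external edge entering an internal vertex is followed by the edge leaving that vertex. A cycle edge entering an external vertex is followed by the leg of that vertex.
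\end{itemize}
For the wheel, $\epsilon(\Gamma_k)=(-1)^k$. When $n$ is odd, bringing the last factor $\dd x^1_{w_1}$ to the front and then moving each $\dd x^1_{w_j}$ past $\dd y_{v_j}$ costs $(-1)^{k+1}$. So for all $n$, the orientation and the integrand of the wheel are
\begin{equation}\label{wheel}
(-1)^{k+n(k+1)}\bigwedge_{j=1}^k(\dd y_{v_j}\wedge\dd x_{w_j})
\qquad\text{and}\qquad
\bigwedge_{j=1}^k(\omega_{f_{j-1},\sigma}\wedge\omega_{\ell_j,\sigma}).
\end{equation}

\subsection{Connected sum and general definition of \texorpdfstring{$Z_k$}{Zk}}\label{Sdef}

The connected sum $\psi_1\sharp\psi_2$ is obtained by inserting rescaled copies of the two knots, with their ambient manifolds, into two disjoint balls centered on the trivial knot. Parallelizations are glued in the same way. Let $\psi^{(r)}$ be the connected sum of $r$ copies of $\psi$. The following facts make $Z_k$ an invariant. They are all that we use from earlier work on $Z_k$.

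\begin{theo}[Leturcq, Lescop]\label{inv}
Let $n$ be odd.
\begin{enumerate}
\item[(i)] The number $Z_k(\psi)=Z_k^F(\psi)$ depends neither on $F$ nor on $\tau$.
\item[(ii)] For knots in parallelizable manifolds, $Z_k(\psi_1\sharp\psi_2)=Z_k(\psi_1)+Z_k(\psi_2)$.
\item[(iii)] The manifold $\Mo\sharp\Mo$ is always parallelizable.
\end{enumerate}
\end{theo}

For $n\geq3$, see \cite[Theorems 2.10 and 2.17, Proposition 2.18]{Let21}. For $n=1$, $\Mo$ itself is parallelizable. In this case, Leturcq \cite{Let20} identifies $Z_k^F$ with a primitive part of the perturbative Chern-Simons invariant, by an argument on diagrams that does not use the torsion formula. Then (i) and (ii) follow from the invariance and the multiplicativity of the latter invariant \cite{Les20}.

Now let $n$ be even. The knot $\psi$ is \emph{rectifiable} if, for some parallelization $\tau$, the map $y\mapsto\tau_{\psi(y)}^{-1}\circ T_y\psi$ to the space of linear injections is null-homotopic, relative to the complement of the unit ball. It is \emph{virtually rectifiable} if some $\psi^{(r)}$ is rectifiable. For rectifiable knots, $Z_k$ is defined with the parallelizations that make this map constant. In this setting, (i) is announced in \cite{Let23}, with its proof deferred to another article, and (ii) is derived from it by the argument of \cite{Let21}. As in \cite{Let23}, \emph{we take (i) and (ii) for granted whenever we write $Z_k$ for even $n$}.

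Finally, one sets $Z_k(\psi)=\frac1rZ_k(\psi^{(r)})$ for any $r$ such that the right-hand side has been defined. By (ii), this does not depend on $r$. It defines $Z_k$ for all knots if $n$ is odd, and for the virtually rectifiable ones if $n$ is even.

\subsection{Seifert surfaces, Alexander polynomials and torsion}

A null-homologous long knot bounds a \emph{Seifert surface}: a connected oriented hypersurface $\Sigma$, closed as a subset of $\Mo$, that is standard near the knot and at infinity. This means that we are given a diffeomorphism $\Theta$ from a neighborhood of $\psi_0(\R^n)\cup\Binf$ onto a neighborhood of $\psi(\R^n)\cup\Binf$, equal to the identity on $\Binf$, with $\Theta\circ\psi_0=\psi$, under which $\Sigma$ corresponds to the half-space $\{z\in\R_{\leq0}\}$. (Other half-spaces give isotopic surfaces.) The positive normal direction of $\Sigma$ is then that of increasing $\arg z$. Let $a^+$ denote the push-off of a cycle $a$ of $\Sigma$ in this direction. The linking number $\lk(a,b)$ is the intersection number $\langle\tilde a,b\rangle$, where $\partial\tilde a=a$.

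For $1\leq d\leq n$, choose bases $(a_l)$ of $H_d(\Sigma;\Q)$ and $(b_l)$ of $H_{n+1-d}(\Sigma;\Q)$ with $\langle a_l,b_m\rangle_\Sigma=\delta_{lm}$. The \emph{Seifert matrices} are
\[
V_d^+=\big(\lk(a_l,b_m^+)\big)_{l,m},\qquad V_d^-=\big(\lk(a_l^+,b_m)\big)_{l,m}=V_d^++\Id.
\]
A change of bases conjugates them, and a connected sum takes block sums. The \emph{Alexander polynomials} \cite{Lev66} and the \emph{Reidemeister torsion} are
\begin{gather*}
\Delta_{d,\Sigma}(t)=\det\big(t^{\frac12}V_d^--t^{-\frac12}V_d^+\big),\\
\T_\Sigma=\prod_{d=1}^n\Delta_{d,\Sigma}^{(-1)^{d+1}},\qquad
\T_\psi(t)=t^{-\T_\Sigma'(1)}\,\T_\Sigma(t).
\end{gather*}
Exchanging the two bases shows that $V^\pm_{n+1-d}$ is conjugate to the transpose of $-V_d^\mp$, so that $\Delta_{n+1-d,\Sigma}(t)=\Delta_{d,\Sigma}(t^{-1})$. For odd $n$, this gives $\T_\Sigma'(1)=0$ and $\T_\psi=\T_\Sigma$, which is the normalization of \cite{Let23}.

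\subsection{Admissible parallelizations and the two formulas}

Given a parallelization $\tau$, define $\kappa_\tau\colon\R^n\to GL^+_{n+2}(\R)$ by $\kappa_\tau(y)=\tau_{\psi(y)}^{-1}\circ T_{(0,y)}\Theta$. This map equals $\Id$ outside the unit ball. Its class $[\kappa_\tau]\in\pi_n(SO(n+2))$ is additive under connected sum. Call $\tau$ \emph{straight} if $\kappa_\tau$ is constant. By homotopy extension, $\tau$ can be deformed to a straight parallelization if $[\kappa_\tau]=0$.

Let $\nu$ be a vector field along $\Sigma$, positively transverse to it, and equal to the standard normal on $\partial\Sigma$ and in $\Binf$. If $\tau$ is straight, the map $G_\tau\circ\nu\colon\Sigma\to\s^{n+1}$ is constant on $\partial\Sigma\cup(\Sigma\cap\Binf)$, so it has a degree $\deg(\tau)$.

\begin{df}
A parallelization $\tau$ is \emph{admissible} if it is straight and if, when $n$ is even, its \emph{defect}
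\[
\delta(\tau)=\sum_{d=1}^n(-1)^{d+1}\Tr V_d^+-\deg(\tau)
\]
is zero.
\end{df}

Write $\mathbf 1_{s>t}$ for $1$ if $s>t$ and for $0$ otherwise. With indices $j$ modulo $k$, set
\[
P_k(v)=\frac1{k!}\sum_{\rho\in\mathfrak S_k}\prod_{j=1}^k\big(v+\mathbf 1_{\rho(j)>\rho(j+1)}\big),
\qquad
L_k(\Sigma)=\frac1k\sum_{d=1}^n(-1)^{k+n+d}\Tr P_k(V_d^+).
\]

\begin{prop}\label{formula}
If $(\psi,\Sigma)$ has an admissible parallelization, then there are an admissible parallelization $\tau$ and a family $F$ of propagators of $(\Mo,\tau)$ such that $Z_k^F(\psi)=L_k(\Sigma)$.
\end{prop}

\begin{theo}\label{main}
Let $\psi$ be a null-homologous long knot in an asymptotic $\K$-homology $\R^{n+2}$, with a Seifert surface $\Sigma$. If $n$ is even, assume that $\psi$ is virtually rectifiable; this holds when $\Mo$ is parallelizable. Then
\[
\sum_{k\geq2}Z_k(\psi)h^k=(-1)^n\Ln\T_\psi(e^h)
=\sum_{d=1}^n(-1)^{n+d+1}\left(\Ln\Delta_{d,\Sigma}(e^h)-\Delta'_{d,\Sigma}(1)h\right).
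\]
\end{theo}

The second equality follows from the definitions, since $\Delta_{d,\Sigma}(1)=1$.

\section{Computing \texorpdfstring{$Z_k$}{Zk} from pulled-back propagators}\label{S3}

In this section, $\tau$ is admissible, and we prove Proposition \ref{formula}.

\subsection{Sectors}

For an interval $I_i\subset\,]0,\pi[$, set $\hat I_i=I_i\cup(I_i+\pi)$ and $\Lambda_i=\{z\in\C\setminus\{0\}\mid\arg z\in\hat I_i\}$.

\begin{lm}\label{sectors}
There are $\varepsilon>0$ and open intervals $I_1,\dots,I_{2k}$, with disjoint closures in $]0,\pi[$, that have the following property. Let $\sigma$ be a numbering of $\Gamma_k$, and let $A\subset\Z/k$ be nonempty. If $z_j\in\Lambda_{\sigma(\ell_j)}$ for all $j$, and if $z_{j+1}-z_j\in\Lambda_{\sigma(f_j)}$ for all $j\in A$, then
\[
\Big|\sum_{j\in A}\big(\Ln|z_{j+1}|-\Ln|z_j|\big)\Big|>\varepsilon.
\]
\end{lm}

\begin{proof}
Suppose that $z$, $z'$ and $z'-z$ have pairwise distinct arguments $s$, $s'$ and $t$ modulo $\pi$. By the law of sines, $|z'|/|z|=|\sin(t-s)/\sin(t-s')|$. The sum in the statement is thus
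\[
\sum_{j\in A}\Ln\left|\frac{\sin(\theta_{\sigma(f_j)}-\theta_{\sigma(\ell_j)})}{\sin(\theta_{\sigma(f_j)}-\theta_{\sigma(\ell_{j+1})})}\right|
\]
for some $\theta_i\in I_i$. The variable $\theta_{\sigma(f_j)}$ occurs only in the $j$-th term, which is a nonconstant analytic function of it. So for generic $(\theta_1,\dots,\theta_{2k})$, these finitely many sums are all nonzero. Take small intervals around such a point.
\end{proof}

\subsection{A map to the trivial knot}

Use the polar coordinates $(t,r,y)$ with $t=\arg z$ and $r=|z|$. The complement of $\psi_0(\R^n)\cup\Binf$ is $\s^1\times Q$, where $Q=\{(r,y)\mid r>0,\ r^2+\|y\|^2<1\}$. Choose a closed round ball $\D$ and a slightly larger concentric open ball $\D^+$, with closure in $Q$. Take them so small that $\Ln r$ varies by less than $\varepsilon$ on $\D^+$.

After composing $\Theta$ with a compactly supported diffeomorphism of the factor $Q$, we may assume that $\Theta$ is defined on the complement of $\s^1\times\operatorname{int}\D$. Let $N$ be the image of this complement, and let $E$ be the closure of $\Mo\setminus N$. This is the knot exterior, and it is a homology circle by Alexander duality. Since $N$ deformation retracts onto $\psi(\R^n)\cup\Binf$, we can deform $\tau$, relative to this set, so that $\tau=T\Theta$ on $N$. It remains admissible.

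Let $J\subset\,]0,2\pi[$ be a compact interval that contains all the $\hat I_i$. Extend $t$ from $N$ to $E$ so that it is a trivial fibration over $J$, with $\Sigma\cap E$ as its fiber over $\pi$. To do so, start with a Pontryagin--Thom map for $\Sigma\cap E$ that is the polar angle on a collar of $\partial E$. It fibers over a small arc around $\pi$. Compose it with a diffeomorphism of $\s^1$ that fixes $\pi$ and stretches this arc onto $J$, interpolating with the identity along the collar. Since $\D$ is convex, $(r,y)$ also extends to a map $E\to\D$. We obtain a smooth map
\[
\varphi\colon\Mo\to\R^{n+2},\qquad\varphi=\Theta^{-1}\text{ on }N,\qquad\varphi(E)\subset\s^1\times\D.
\]
Write $z(x)$ for the first coordinate of $\varphi(x)$, and set
\[
X=\varphi^{-1}(\s^1\times\D^+),\qquad S=\Sigma\cap X.
\]
Thus $X$ is $E$ with an open collar added. The part of $X$ where $t\in J$ is an oriented product $J\times S$, and we choose this product structure to agree with the polar coordinates in $N$.

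Set $\CC=C_2(\Mo)$, and let $\W$ be its open subset $p_b^{-1}(X\times X)$. If $x\notin E$, then $\varphi$ is a diffeomorphism near $x$, and no other point has the same image as $x$. Therefore
\[
g=G\circ(\varphi\times\varphi)
\]
defines a smooth map to $\s^{n+1}$ on the complement of the compact subset $p_b^{-1}(E\times E)$ of $\W$. It agrees with $G_\tau$ on $\partial\CC$, wherever it is defined.

The part $\{z\neq0\}$ of $\s^{n+1}$ has the oriented coordinates $(t,u)=(\arg z,y/|z|)$ in $\s^1\times\R^n$. Let $\eta_i$ be a $\pi$-periodic nonnegative $1$-form on $\s^1$, of integral $1$, supported in $\hat I_i$. Let $\mu$ be an even compactly supported function on $\R^n$, of integral $1$. Set
\[
\omega_i=\eta_i(t)\wedge\mu(u)\,\dd u.
\]
This form has integral $1$, and the antipodal map multiplies it by $(-1)^n$.

\begin{df}
A form on $\CC$ is \emph{of type $i$} if it is closed and if it equals $g^*\omega_i$ outside a compact subset of $\W$.
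\end{df}

The next lemma is proved in Section \ref{Sconstr}.

\begin{lm}\label{exist}
For each $i$, there is an external propagator $\beta_i$ of $(\Mo,\tau)$ of type $i$.
\end{lm}

Let $F$ consist of these $\beta_i$ and of arbitrary internal propagators.

\subsection{Reduction to the wheel}

The support of $\beta_i$ lies in the open set $\U_i=\W\cup g^{-1}(\{z\in\Lambda_i\})$. If a pair $(x,x')$ of distinct points belongs to $\U_i$, then either $x$ and $x'$ both lie in $X$, or $z(x')-z(x)\in\Lambda_i$.

\begin{lm}\label{reduction}
Let $c$ be a configuration of a numbered diagram $(\Gamma,\sigma)$ such that $p_e(c)\in\U_{\sigma(e)}$ for every external edge $e$. Then $\Gamma$ is the wheel, and $c(w_j)\in X$ for all $j$.
\end{lm}

\begin{proof}
On the knot, $z$ vanishes, and $X$ misses the knot. So if an external edge $e$ goes from an internal vertex to a vertex $w$, then $z(c(w))\in\Lambda_{\sigma(e)}$. Since $0\notin\Lambda_{\sigma(e)}$, the vertex $w$ is external. Since the sectors are disjoint, $e$ is the leg of $w$. This excludes the vertices of kinds 3 and 4. It also excludes kind 5, because an internal edge ends at a vertex of kind 3 or 4. Hence $\Gamma=\Gamma_k$, and $z_j=z(c(w_j))$ lies in $\Lambda_{\sigma(\ell_j)}$.

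If no $c(w_j)$ is in $X$, then Lemma \ref{sectors} applies to $A=\Z/k$, for which the sum is zero. This is a contradiction. If some but not all of the $c(w_j)$ are in $X$, take a path $w_p,w_{p+1},\dots,w_q$ in the cycle, of length at least two, whose ends (possibly equal) are in $X$ and whose other vertices are not. Lemma \ref{sectors} applies to the edges of this path and gives $\big|\Ln|z_q|-\Ln|z_p|\big|>\varepsilon$. This contradicts the choice of $\D^+$.
\end{proof}

\subsection{A trace formula}

The manifold $S$ is the interior of a compact connected manifold bounded by $\s^n$, and it is a deformation retract of $\Sigma$. So $H_c^0(S)=0$, and $H_c^d(S)=H^d(\Sigma)$ for $1\leq d\leq n$. By the K\"unneth formula,
\[
H_c^{n+1}(S\times S)=\bigoplus_{d=1}^nH^d(\Sigma)\otimes H^{n+1-d}(\Sigma).
\]
Say that a compactly supported closed $(n+1)$-form $\gamma$ on $S\times S$ \emph{has matrices} $(V_d)_{1\leq d\leq n}$ if $\int_{a_l\times b_m}\gamma=(-1)^{d+1}(V_d)_{lm}$ for all $d$, $l$, $m$. These matrices determine the class of $\gamma$.

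\begin{lm}\label{matrices}
Let $\beta$ be a form of type $i$, and let $s\in\hat I_{i'}$ and $t\in\hat I_{i''}$, where $i$, $i'$, $i''$ are distinct. The restriction $\beta^{s,t}$ of $\beta$ to $(\{s\}\times S)\times(\{t\}\times S)$ is compactly supported, and it has matrices $V_d^++\mathbf 1_{s>t}\Id$.
\end{lm}

\begin{proof}
For $(x,x')$ in this product, Lemma \ref{sectors} with a one-element set $A$ shows that $z(x')-z(x)\notin\Lambda_i$. So $g^*\omega_i$ vanishes there, wherever it is defined, and $\beta^{s,t}$ has compact support.

The form $\beta$ is closed, and it has integral $1$ on the fibers of $U\Mo$ outside $X$, hence on all the fibers. Let $a=\partial\tilde a$ and $b$ be disjoint cycles of dimensions $d$ and $n+1-d$, with $\tilde a$ transverse to $b$. Apply Stokes' formula to the lift of $\tilde a\times b$ to $\CC$. Each point of $\tilde a\cap b$ contributes one fiber, with the sign of the map $(u,v)\mapsto v-u$ from $T\tilde a\oplus Tb$ to $T\Mo$. Thus $\int_{a\times b}\beta=(-1)^{d+1}\lk(a,b)$. The matrices are therefore $V_d^+$ if $s<t$, and $V_d^-$ if $s>t$.
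\end{proof}

\begin{lm}\label{trace}
Let $p\geq1$. If $\gamma_j$ has matrices $(V_{j,d})_d$ for $1\leq j\leq p$, then
\[
\int_{S^p}\gamma_1(x_1,x_2)\wedge\dots\wedge\gamma_p(x_p,x_1)
=\sum_{d=1}^n(-1)^{(p+1)n+d+1}\Tr(V_{1,d}\cdots V_{p,d}).
\]
\end{lm}

\begin{proof}
The integral depends only on the compactly supported classes
\[
[\gamma_j]=\sum_d(-1)^{d+1}\sum_{l,m}(V_{j,d})_{lm}\,a_l^*\times b_m^*,
\]
where $(a_l^*)$ and $(b_m^*)$ are the dual bases in cohomology. They satisfy $\int_Sa_l^*\wedge b_m^*=\delta_{lm}$. Expand the product. For degree reasons, only the terms with the same $d$ in all factors contribute. Set $q=n+1-d$. Bringing the last factor $b^*(x_1)$ to the front costs $(-1)^{q(p(n+1)-q)}$. Each variable then contributes $\int_Sb_m^*\wedge a_l^*=(-1)^{dq}\delta_{lm}$. We get the trace of the product, with a sign of exponent
\[
p(d+1)+q(p(n+1)-q)+pdq\equiv p(d+1)+pq+q\equiv(p+1)n+d+1\pmod 2.\qedhere
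\]
\end{proof}

\subsection{Proof of Proposition \ref{formula}}

By Lemma \ref{reduction}, only the wheel contributes to \eqref{defZ}, and we may integrate over $(\R^n\times X)^k$. Fix a numbering $\sigma$, and write $\varphi(w_j)=(t_j,r_j,y_j)$.

The variable $v_j\in\R^n$ occurs only in the form of the leg $\ell_j$, which is $g^*\omega_{\sigma(\ell_j)}$. The component of this form of top degree in $v_j$ is
\[
r_j^{-n}\,\mu\!\left(\frac{y_j-v_j}{r_j}\right)\dd y_{v_j}\wedge\eta_{\sigma(\ell_j)}(t_j).
\]
Its integral over $v_j$ is $\eta_{\sigma(\ell_j)}(t_j)$. In particular, $w_j$ ranges over $J\times S$, where $\dd x_{w_j}$ is $\dd t_j$ followed by the orientation of $S$.

In the integrand \eqref{wheel}, move the first factor $\omega_{f_k,\sigma}$ to the end. This costs $(-1)^{n+1}$ and gives $\bigwedge_j(\omega_{\ell_j,\sigma}\wedge\omega_{f_j,\sigma})$. The leg forms now match the factors $\dd y_{v_j}\wedge\dd t_j$ of the orientation, and the cycle forms have the same degree as the orientation forms of $S$. By Fubini's theorem, the integral of $(\Gamma_k,\sigma)$ is
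\[
(-1)^{k+n(k+1)+n+1}\int_{J^k}\Big(\int_{S^k}\bigwedge_{j=1}^k\beta_{\sigma(f_j)}^{t_j,t_{j+1}}(x_j,x_{j+1})\Big)\prod_{j=1}^k\eta_{\sigma(\ell_j)}(t_j).
\]
By Lemmas \ref{matrices} and \ref{trace}, this equals
\[
\sum_{d=1}^n(-1)^{k+n+d}\int_{J^k}\Tr\Big(\prod_{j=1}^k\big(V_d^++\mathbf 1_{t_j>t_{j+1}}\Id\big)\Big)\prod_{j=1}^k\eta_{\sigma(\ell_j)}(t_j).
\]
The average of $\prod_j\eta_{\sigma(\ell_j)}(t_j)$ over the $(2k)!$ numberings is a probability measure on $J^k$. It is invariant under permutations of the $t_j$, and the $t_j$ are distinct on its support. So the $k!$ orderings of the $t_j$ have the same weight, and the average of the last integral is $\Tr P_k(V_d^+)$. Finally, the $k$ rotations of the wheel act freely on its numberings, so each isomorphism class has been counted $k$ times. Hence $Z_k^F(\psi)=L_k(\Sigma)$.\qed

\begin{rmq}\label{chains}
In \cite{Let23}, $Z_k$ is defined by counting intersections of propagating chains in general position, rather than by integrating the dual forms. The external chains are rational and have boundaries $\frac12G_\tau^{-1}(\{\pm x_i\})$. For odd $n$, the two definitions are known to agree \cite[Theorem 2.13]{Let21}. For even $n$, invariance is announced for chains, so let us check that $L_k(\Sigma)$ is also such a count.

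The class $[\beta_i]\in H_c^{n+1}(\U_i)$ is rational. Indeed, its restriction to $\U_i\setminus\W$ is the pull-back of the rational class $[\omega_i]\in H_c^{n+1}(\{z\in\Lambda_i\})$, and this restriction map is injective by Lemma \ref{vanish} below. Choose $x_i$ in $\{z\in\Lambda_i\}$. By Lefschetz duality, $[\beta_i]$ is dual to a propagating chain in $\U_i$ with the boundary above, up to a sign that is the same for the $2k$ edges. A small perturbation puts these chains in general position inside the open sets $\U_i$. By Lemma \ref{reduction}, only the wheel has intersection points. Consider its configurations in which only adjacent vertices are required to be distinct, to which the proof of that lemma still applies. Among them, the common support of the chains or forms is compact, since the $w_j$ stay in $X$ and in disjoint sectors, and the legs keep the $v_j$ bounded. The count and the integral are thus the same cup product of classes with supports.
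\end{rmq}

\section{From Seifert matrices to the torsion}\label{S4}

\begin{lm}\label{series}
We have $\displaystyle\sum_{k\geq2}P_k(v)\frac{u^k}k=-uv-\Ln\big(1-v(e^u-1)\big)$.
\end{lm}

\begin{proof}
Expand the product in $P_k$ by choosing the set of indices $j$ at which the term $v$ is taken. The empty set contributes nothing, since $\rho$ cannot decrease all around the cycle. A set of $q\geq1$ indices cuts $\Z/k$ into arcs with $m_1,\dots,m_q\geq1$ elements. The proportion of the permutations that decrease along each arc is $1/(m_1!\cdots m_q!)$. Such a set with one marked index amounts to an element of $\Z/k$ together with a sequence $(m_1,\dots,m_q)$ of sum $k$. So the coefficient of $v^q$ in $P_k/k$ is the coefficient of $u^k$ in $(e^u-1)^q/q$. Sum over $q$ and $k$, and remove the term $uv$ of degree one in $u$.
\end{proof}

\begin{lm}\label{torsion}
We have $\displaystyle\sum_{k\geq2}L_k(\Sigma)h^k=\sum_{d=1}^n(-1)^{n+d+1}\left(\Ln\Delta_{d,\Sigma}(e^h)-\Delta'_{d,\Sigma}(1)h\right)$.
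\end{lm}

\begin{proof}
Apply Lemma \ref{series} with $u=-h$ and $v=V_d^+$. We have
\[
\Id-(e^{-h}-1)V_d^+=e^{-\frac h2}\big(e^{\frac h2}V_d^--e^{-\frac h2}V_d^+\big).
\]
Since $\Tr\Ln=\Ln\det$ and $\Delta'_{d,\Sigma}(1)=\Tr\big(V_d^++\frac12\Id\big)$, this yields
\[
\sum_{k\geq2}\frac{(-h)^k}k\Tr P_k(V_d^+)=\Delta'_{d,\Sigma}(1)h-\Ln\Delta_{d,\Sigma}(e^h).
\]
Multiply by $(-1)^{n+d}$ and sum over $d$.
\end{proof}

\section{Rectification by connected sum}\label{S5}

\subsection{Odd-dimensional case}

Let $R$ denote the reflection of the last coordinate, in $\R^n$ or in $\R^{n+2}$. Let $\overline M{}^\circ$ be $\Mo$ with the opposite orientation, and with its chart at infinity composed with $R$. The \emph{mirror image} $\overline\psi=\psi\circ R$ is a long knot in $\overline M{}^\circ$. It bounds $\overline\Sigma=-\Sigma$, with $\overline\Theta=\Theta\circ R$. A parallelization $\tau$ of $\Mo$ gives the parallelization $\overline\tau=\tau\circ R$ of $\overline M{}^\circ$.

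\begin{lm}\label{odd}
Let $n$ be odd and let $\Mo$ be parallelizable. Then $Z_k(\overline\psi)=Z_k(\psi)$ and $L_k(\overline\Sigma)=L_k(\Sigma)$, and $\psi\sharp\overline\psi$ has an admissible parallelization.
\end{lm}

\begin{proof}
We have $G_{\overline\tau}=R\circ G_\tau$, and $R$ has degree $-1$ on the spheres. So if $(\alpha_i,\beta_i)_i$ is a family of propagators for $\tau$, then $(-(R\times R)^*\alpha_i,-\beta_i)_i$ is one for $\overline\tau$. The knots $\psi$ and $\overline\psi$ have the same configurations. Each of the $2k$ vertices reverses the orientation, and each of the $2k$ edge forms changes sign. The integrals are therefore equal.

The surfaces $\Sigma$ and $\overline\Sigma$ have the same positive normal direction, opposite intersection forms and opposite linking numbers. The bases $(a_l)$ and $(-b_l)$ thus give $\overline\Sigma$ the same Seifert matrices as $\Sigma$.

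Finally, $\kappa_{\overline\tau}(y)=R\,\kappa_\tau(Ry)\,R^{-1}$. Conjugation by $R$ is conjugation by $-R$, which lies in $SO(n+2)$, so it acts trivially on homotopy groups. Precomposition with $R$ changes the sign. Hence $[\kappa_{\overline\tau}]=-[\kappa_\tau]$, and $\tau\sharp\overline\tau$ can be made straight.
\end{proof}

\subsection{Even-dimensional case}

\begin{lm}\label{even}
Let $n$ be even. If $\Mo$ is parallelizable, then $\psi\sharp\psi$ is rectifiable. If $\psi$ is rectifiable, then $\psi\sharp\psi$ has an admissible parallelization.
\end{lm}

\begin{proof}
By Bott periodicity \cite{Bot59}, the stable group $\pi_n(SO(n+2))$ has order at most two when $n$ is even. So $[\kappa_{\tau\sharp\tau}]=0$ for any $\tau$, which proves the first assertion.

Restriction to $\{0\}\times\R^n$ is a fibration from $GL^+_{n+2}(\R)$ to the space of linear injections, whose fiber has the homotopy type of a circle. It is injective on $\pi_n$, since $n\geq2$. A rectifiable knot therefore has a straight parallelization $\tau$. Its defect is an integer, since $M$ is an integral homology sphere and the bases $(a_l)$ and $(b_l)$ can be taken integral. So $\delta(\tau\sharp\tau)=2\delta(\tau)$ is even.

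It remains to change the degree of a straight parallelization by an arbitrary even integer. Take a meridian outside $\Binf$, with a tubular neighborhood $\s^1\times D^{n+1}$ that meets the Seifert surface in one disk $\{*\}\times D^{n+1}$. On this neighborhood, compose the parallelization with a map $\rho\colon(D^{n+1},\partial D^{n+1})\to(SO(n+2),\Id)$. The degree changes by the image of $-[\rho]$ under the evaluation map $\pi_{n+1}(SO(n+2))\to\pi_{n+1}(\s^{n+1})=\Z$. For even $n$, this map sends the clutching function of $T\s^{n+2}$ to $\pm2$ \cite[Section 23]{Ste51}, so its image contains $2\Z$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Lemma \ref{torsion}, it suffices to prove that $Z_k(\psi)=L_k(\Sigma)$. The number $L_k$ is additive under connected sum, so both sides are multiplied by $r$ when $\psi$ is replaced with $\psi^{(r)}$. We may thus assume that $\Mo$ is parallelizable if $n$ is odd, and that $\psi$ is rectifiable if $n$ is even. Let $(\psi',\Sigma')$ be $(\overline\psi,\overline\Sigma)$ in the first case, and $(\psi,\Sigma)$ in the second. By Lemmas \ref{odd} and \ref{even}, Proposition \ref{formula} applies to $\psi\sharp\psi'$, and
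\[
2Z_k(\psi)=Z_k(\psi\sharp\psi')=L_k(\Sigma)+L_k(\Sigma')=2L_k(\Sigma).
\]
The assertion on parallelizable manifolds is part of Lemma \ref{even}.\qed

\section{Construction of the propagators}\label{Sconstr}

We return to the setting of Section \ref{S3}.

\begin{lm}\label{vanish}
We have $H_c^{n+1}(\W)=H_c^{n+2}(\W)=0$.
\end{lm}

\begin{proof}
The manifold $\W$ is the blow-up of $X^2$ along the diagonal $\Delta_X$, and its boundary is $UX$. By Lefschetz duality and excision,
\[
H_c^j(\W)\cong H_{2n+4-j}(\W,UX)\cong H_{2n+4-j}(X^2,\Delta_X).
\]
Since $X$ is a homology circle, the last group vanishes when $2n+4-j\geq3$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{exist}]
Let $\chi$ be a compactly supported function on $\W$, equal to $1$ near $p_b^{-1}(E\times E)$. The form $\dd\big((1-\chi)g^*\omega_i\big)$ has compact support in $\W$. By Lemma \ref{vanish}, it equals $\dd\xi$ for some $\xi$ with compact support in $\W$. Then $\beta=(1-\chi)g^*\omega_i-\xi$ is a form of type $i$.

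It remains to correct the boundary values. The closed form
\[
\lambda=\beta_{|\partial\CC}-G_\tau^*\omega_i
\]
has compact support in $UX\cong X\times\s^{n+1}$. Suppose that $\lambda=\dd\zeta$ for some $\zeta$ with compact support in $UX$. Extend $\zeta$ to a compactly supported form on $\W$. Then $\beta-\dd\zeta$ is the required propagator. So we need only arrange that $[\lambda]=0$ in $H_c^{n+1}(UX)$. Since $H_c^0(X)=0$, the K\"unneth formula shows that this group is the pull-back of
\[
H_c^{n+1}(X)\cong H_1(X)\cong\R.
\]

\emph{Odd $n$.} Let $T$ be the involution of $\CC$ that exchanges the two points. We have $g\circ T=-g$ and $G_\tau\circ T=-G_\tau$, and the antipodal map changes the sign of $\omega_i$. So we may replace $\beta$ with $\frac12(\beta-T^*\beta)$, which is still of type $i$, and assume that $T^*\lambda=-\lambda$. But $T$ preserves each fiber of $UX$, so it fixes the classes pulled back from $X$. Hence $[\lambda]=0$.

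\emph{Even $n$.} A meridian meets $S$ once, so $[\lambda]$ is detected by its integral over the section $\nu=\partial/\partial t$ of $UX$ over $S$. By definition, $\int_{\nu(S)}G_\tau^*\omega_i=\deg(\tau)$. To compute $\int_{\nu(S)}\beta$, choose $s\in I_{i'}$ and $t\in I_{i''}+\pi$ with $i$, $i'$, $i''$ distinct, so that $s<\pi<t$. In the coordinates $J\times S$, set
\[
\Phi(u,x)=\Big(\big(\pi+u(s-\pi),x\big),\big(\pi+u(t-\pi),x\big)\Big).
\]
This defines a smooth map $\Phi\colon[0,1]\times S\to\CC$ with $\Phi(0,\cdot)=\nu$. For $x$ outside a compact subset of $S$, the form $\beta$ equals $g^*\omega_i$ near $\Phi(u,x)$, and $g(\Phi(u,x))$ is the direction of a chord of a circle, which depends only on $u$. So $\Phi^*\beta$ has compact support. Stokes' formula, Lemma \ref{matrices} and Lemma \ref{trace} with $p=1$ give
\[
\int_{\nu(S)}\beta=\int_S\beta^{s,t}(x,x)=\sum_{d=1}^n(-1)^{d+1}\Tr V_d^+.
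\]
Therefore $\int_{\nu(S)}\lambda=\delta(\tau)=0$.
\end{proof}

\begin{rmq}
For even $n$, the proof of Lemma \ref{even} shows that $\deg(\tau)$ is not determined by $\Sigma$. The evaluation of this degree by the Poincar\'e--Hopf theorem, used for all $n$ in the arXiv version of \cite{Let23}, therefore applies only to odd $n$. This is why we choose the parallelization, after doubling the knot. For even $n$, what we obtain without any invariance assumption is thus the value $Z_k^F(\psi\sharp\psi)=2L_k(\Sigma)$, for every rectifiable knot $\psi$ and the propagators above.
\end{rmq}

\begin{thebibliography}{Wat07}

\bibitem[Bot59]{Bot59} R.~Bott. The stable homotopy of the classical groups. \emph{Ann. of Math.} 70 (1959), 313--337.

\bibitem[Bot96]{Bot96} R.~Bott. Configuration spaces and imbedding invariants. \emph{Turkish J. Math.} 20 (1996), 1--17.

\bibitem[CR05]{CR05} A.~S.~Cattaneo and C.~A.~Rossi. Wilson surfaces and higher dimensional knot invariants. \emph{Comm. Math. Phys.} 256 (2005), 513--537.

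\bibitem[HM85]{HM85} J.~F.~Hughes and P.~M.~Melvin. The Smale invariant of a knot. \emph{Comment. Math. Helv.} 60 (1985), 615--627.

\bibitem[KT99]{KT99} G.~Kuperberg and D.~P.~Thurston. Perturbative 3-manifold invariants by cut-and-paste topology. arXiv:math/9912167.

\bibitem[Les04]{Les04} C.~Lescop. Splitting formulae for the Kontsevich-Kuperberg-Thurston invariant of rational homology 3-spheres. arXiv:math/0411431.

\bibitem[Les20]{Les20} C.~Lescop. Invariants of links and 3-manifolds from graph configurations. arXiv:2001.09929.

\bibitem[Let20]{Let20} D.~Leturcq. Bott-Cattaneo-Rossi invariants for long knots in asymptotic homology $\R^3$. arXiv:2011.03926.

\bibitem[Let21]{Let21} D.~Leturcq. Generalized Bott-Cattaneo-Rossi invariants of high-dimensional long knots. \emph{J. Math. Soc. Japan} 73 (2021), 815--860. arXiv:1907.01712.

\bibitem[Let23]{Let23} D.~Leturcq. Generalized Bott-Cattaneo-Rossi invariants in terms of Alexander polynomials. \emph{J. Math. Soc. Japan} 75 (2023), 1119--1176. We refer to the version arXiv:2003.01007.

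\bibitem[Lev66]{Lev66} J.~Levine. Polynomial invariants of knots of codimension two. \emph{Ann. of Math.} 84 (1966), 537--554.

\bibitem[Ros02]{Ros02} C.~A.~Rossi. \emph{Invariants of higher-dimensional knots and topological quantum field theories}. PhD thesis, Universit\"at Z\"urich, 2002.

\bibitem[Sta12]{Sta12} R.~P.~Stanley. \emph{Enumerative combinatorics, Volume 1}. Second edition, Cambridge University Press, 2012.

\bibitem[Ste51]{Ste51} N.~Steenrod. \emph{The topology of fibre bundles}. Princeton University Press, 1951.

\bibitem[Wat07]{Wat07} T.~Watanabe. Configuration space integral for long $n$-knots and the Alexander polynomial. \emph{Algebr. Geom. Topol.} 7 (2007), 47--92.

\end{thebibliography}
\end{document}
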